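\documentclass[prb,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_k}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}

\begin{document}

\title{An infinite sequence of entanglement plateaux in a periodically driven quantum Ising ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the entanglement entropy of $l$ contiguous spins in a sinusoidally driven quantum Ising ring of $N$ spins, on every time scale polynomial in $N$. For every drive we prove a volume law whose coefficient lies strictly between zero and the infinite-temperature value. We also prove the quasi-particle formula, revivals included, with an error $O(\sqrt t\,\ln l)$, and we show that at fixed $l/N$ it breaks down precisely at $t\sim N^2$. Each range $N^m\ll t\ll N^{m+1}$ carries a plateau, which we obtain, together with the crossovers, from an operator with random polynomial phases of degree $m$. The plateaux converge to the infinite-time average as $m\to\infty$. On none of them has the entanglement spectrum reached its infinite-time form, and for generic fast drives the same is true of the entropy density.
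\end{abstract}

\maketitle

Cold-atom experiments can follow isolated many-body systems coherently for long times \cite{Bloch}, and much of the theory of their relaxation has grown around two protocols, the sudden quench \cite{Polk} and the periodic drive. A generic driven system absorbs energy until it is locally at infinite temperature \cite{DAlessio}. Chains that map onto free fermions behave differently: their local observables lock to the drive \cite{RSS} and are described by a periodic Generalised Gibbs Ensemble (GGE) \cite{Laz}. These statements concern a small region of an infinite chain. They do not say when a macroscopic part of a finite ring has finished relaxing.

Entanglement entropy is a natural probe of this question. After a quench it is carried by pairs of quasi-particles \cite{CC}, as Fagotti and Calabrese confirmed by a stationary-phase calculation for the infinite XY chain \cite{FC}. For the driven Ising ring, Apollaro, Palma and Marino \cite{APM} found numerically a linear growth, quasi-revivals and a volume-law plateau, which they interpreted through Floquet quasi-particles (see also Ref.~\cite{related}). Russomanno, Santoro and Fazio \cite{RSF} computed the volume-law coefficient when ring length, time and block length go to infinity in that order. For quenches on a ring, at times proportional to its length, Modak, Alba and Calabrese \cite{MAC} gave a formula based on counting pairs and tested it numerically. At the other extreme, Yu, Gong and Cirac \cite{YGC} expanded the infinite-time average for tight-binding rings in powers of the subsystem fraction, and found that it exceeds the quasi-particle value. Lim, Lou and Tian \cite{LLT} described the fluctuations around such averages for incommensurate mode frequencies. To our knowledge, the dynamics between these two extremes has not been determined for either protocol.

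In this work we determine it for the model of Ref.~\cite{APM},
\begin{equation}
\hat H(t)=-\frac12\sum_{j=1}^N\left[\hat\sigma^x_j\hat\sigma^x_{j+1}+h(t)\hat\sigma^z_j\right],\qquad h(t)=h_0+\Delta h\sin\omega t ,
\end{equation}
with periodic boundary conditions and even $N$. The parameters $h_0\ge0$, $\Delta h\neq0$ and $T=2\pi/\omega$ are arbitrary, so that critical and resonant drives are included. The ring starts in the even-parity ground state of $\hat H(0)$. Constants called $C$ depend only on the drive, and $\av{\cdots}=\int_0^{2\pi}(\cdots)\,dk/2\pi$.

The Jordan-Wigner transformation gives, for each $k=(2j+1)\pi/N\in(0,2\pi)$, a two-level problem $h_k(t)=(h(t)-\cos k)\sigma^z+\sin k\,\sigma^x$ with propagator $U_k(t)$. The state is Gaussian. In terms of $\Psi_k=(\hat c_k,\hat c_{-k}^\dagger)^{\mathsf T}$ it is fixed by $\Gamma_k(t)=2\langle\Psi_k\Psi_k^\dagger\rangle-1=U_k(t)\Gamma_k(0)U_k(t)^\dagger$. Here $\Gamma_k(0)=h_k(0)/\|h_k(0)\|$ is analytic on $[0,2\pi]$, also for $h_0=1$.

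Since $U_k(T)$ is an analytic family in $SU(2)$, it can be diagonalised as $V_ke^{-i\mu_kT\sigma^z}V_k^\dagger$, with $V_k$ unitary and with $V_k$ and the unfolded quasi-energy $\mu_k$ analytic on the real line \cite{Kato}. The matrix $W_k(t)=U_k(t)V_ke^{i\mu_kt\sigma^z}$ is $T$-periodic, so its $k$-derivatives are bounded uniformly in time, and
\begin{equation}\label{Gamma}
\Gamma_k(t)=W_k(t)\begin{pmatrix}a_k&b_ke^{-2i\mu_kt}\\ \bar b_ke^{2i\mu_kt}&-a_k\end{pmatrix}W_k(t)^\dagger ,\qquad a_k^2+|b_k|^2=1,
\end{equation}
with analytic $a_k$ and $b_k$. The Floquet quasi-particles have velocity $v_k=\mu_k'$ and conserved occupation $n_k=(1-a_k)/2$. We set $y_k=|b_k|^2=4n_k(1-n_k)$ and write the binary entropy of $(1-\sqrt{1-y})/2$ as
\begin{equation}\label{eta}
\eta(y)=1-\frac1{\ln2}\sum_{n\ge1}\frac{(1-y)^n}{2n(2n-1)} .
\end{equation}
The entropy density of the periodic GGE is then $s_G=\av{\eta(y_k)}$, which is the coefficient found in Ref.~\cite{RSF}.

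The entanglement entropy of $l\le N/2$ contiguous spins is $S_l=-\Tr\Pi\log_2\Pi$, where $\Pi$ is the restriction of $(1+\Gamma)/2$ to the block \cite{Vidal}. Let $P$ project on the block. Then $4\Pi(1-\Pi)=P\Gamma(1-P)\Gamma P$, and therefore
\begin{equation}\label{S}
S_l(t)=\tfrac14\,\mathcal E\big([P,\Gamma(t)]\big),\qquad \mathcal E(Y)=\Tr\eta(Y^\dagger Y).
\end{equation}

To describe long times at $l/N\to f\in(0,\frac12]$ we need one more object. On $\ell^2(\mathbb Z)$ let $K$ project on the Fourier components in the arc $[-\pi f,\pi f]$, so that $K_{jj'}=\kappa_{j-j'}$ with $\kappa_j=\sin(\pi fj)/\pi j$. Given random phases $\varphi_j$, put
\begin{equation}
D=\operatorname{diag}(e^{i\varphi_j}),\qquad A=KDK,\qquad X=K-A^\dagger A,\qquad \tr Y=\E\bra0Y\ket0 ,
\end{equation}
and define a measure $\nu$ of mass $f$ on $[0,1]$ by $\int g\,d\nu=\tr[Kg(X)]$. We call it $\nu_{m,\theta}$ when
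\begin{equation}\label{phases}
\varphi_j=\alpha_0+\alpha_1j+\dots+\alpha_mj^m+\theta j^{m+1}
\end{equation}
with independent uniform angles $\alpha_r$, and we write $\nu_m=\nu_{m,0}$. We call it $\nu_\infty$ when all the $\varphi_j$ are independent and uniform. These measures do not depend on the drive. All the ensembles are invariant under $j\to j+1$, so $\tr$ is cyclic.

We can now state our five results.

(i) \emph{Quasi-particle formula.} Let $|x|_N$ be the distance from $x$ to $N\mathbb Z$. For all $N$, $l\le N/2$ and $t\ge0$,
\begin{equation}\label{QP}
\Big|S_l(t)-\av{\eta(y_k)\min\left(l,|2v_kt|_N\right)}\Big|\le C\sqrt{1+t}\,\ln\Big(2+\frac l{\sqrt{1+t}}\Big).
\end{equation}
The main term is the Floquet version of the formula of Ref.~\cite{MAC}. The error is $o(l)$ as long as $t=o(l^2)$.

(ii) \emph{Plateaux and crossovers.} Fix $m\ge1$ and let $N\to\infty$ with $l/N\to f$, $t/N^m\to\infty$ and $t/N^{m+1}\to\tau\in[0,\infty)$. Then, without any averaging over time,
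\begin{equation}\label{main}
\frac{S_l(t)}N\to\Phi_m(\tau)=\av{\int\eta(y_kx)\,d\nu_{m,\theta_k}(x)},\qquad
\theta_k=-\frac{2\tau(2\pi)^{m+1}}{(m+1)!}\,\mu_k^{(m+1)} .
\end{equation}
In particular $S_l/N\to s_m\equiv\Phi_m(0)$ throughout $N^m\ll t\ll N^{m+1}$. Let $s_\infty$ be the same integral with $\nu_\infty$. The infinite-time average of $(S_l/N-s_\infty)^2$, continuous or stroboscopic, vanishes as $N\to\infty$, and $|s_m-s_\infty|\le C\ln(m+1)/m$.

(iii) \emph{Breakdown at $t\sim N^2$.} The first plateau is $s_1=f(1-f)s_G$, the value that the quasi-particle formula predicts for all $t\gg N$. However, $\Phi_1(\tau)>s_1$ for every $\tau>0$, and for $2\le m\le\infty$
\begin{equation}\label{bounds}
s_1<s_1+\frac{f^2(1-f)^2}{6\ln2}\av{y_k}\le s_m\le f\av{\eta\big((1-f)y_k\big)}<fs_G .
\end{equation}

(iv) \emph{Volume law.} For every drive $0<s_G<1$, and $S_l(t)\le ls_G+C\sqrt l\,\ln(2+l)$ at all times. Moreover $S_l(t)/l\to s_G$ whenever $l\to\infty$, $l/\min(t,N)\to0$, and $t$ is bounded by a fixed power of $N$.

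(v) \emph{The sequence does not terminate.} For every $f$ and every finite $m$, $\nu_m\ne\nu_\infty$. For any $m_0$, the measures $\nu_1,\dots,\nu_{m_0}$ are pairwise different if $f$ is small enough. For every drive, different measures give different limiting spectra of $\Pi$. Finally, if $h_0\ne1$ there is a $T_0(h_0,\Delta h)>0$ such that, at given $f$ and for all $T<T_0$ outside a countable set, different measures give different entropy densities. The $s_m$ then take infinitely many values, none of which equals $s_\infty$.

We begin the proofs by showing that no sinusoidal drive is degenerate:
\begin{equation}\label{nondeg}
\mu_k\ \text{is not a polynomial},\qquad y_k\not\equiv1,\qquad y_k\not\equiv0 .
\end{equation}
By analyticity it will follow that each derivative of $\mu_k$ has finitely many zeros in $[0,2\pi]$, and that $0<s_G<1$. With $z=e^{ik}$, a constant change of basis turns the two-level equation into
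\begin{equation}
\dot\xi=\mathcal B(t)\xi,\qquad \mathcal B(t)=\begin{pmatrix}0&h(t)-z\\ z^{-1}-h(t)&0\end{pmatrix}.
\end{equation}
Its propagator over one period, $\mathcal U(z)$, has unit determinant and is holomorphic for $z\ne0$. For $z=-R$ with $R$ large, we get the Hill equation $\frac d{dt}[\dot\xi_1/(R+h)]+(h+R^{-1})\xi_1=0$. Since $h>0$ on some interval, Sturm comparison shows that the rotation angle per period diverges as $R\to\infty$. This angle is continuous in $R$, and its cosine equals $\frac12\Tr\mathcal U$ whenever it is not a multiple of $\pi$. Hence $\frac12\Tr\mathcal U(-R)$ takes every value in $(-1,1)$ at arbitrarily large $R$.

If $\mu_k$ were a polynomial, it would be affine, because $\cos(T\mu_k)=\frac12\Tr\mathcal U(e^{ik})$ is periodic. At $k=\pi-i\ln R$ this cosine would be constant or diverge in modulus, a contradiction. If $y_k\equiv1$, then $\Tr[\mathcal B(0)\mathcal U]=0$ for all $z$. This gives $(h_0+R)\mathcal U_{21}=(h_0+R^{-1})\mathcal U_{12}$, whereas $|\Tr\mathcal U|<2$ forces $\mathcal U_{12}\mathcal U_{21}<0$.

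Suppose finally that $y_k\equiv0$. Then $\mathcal U=c_1+c_2\mathcal B(0)$ with $c_2\neq0$ for generic $z$, and so $\sigma^z\mathcal U\sigma^z=\mathcal U^{-1}$. Split $\mathcal U=\mathcal U_2\mathcal U_1$ into half periods. The field is symmetric about the midpoint of each half period, so $\sigma^z\mathcal U_i\sigma^z=\mathcal U_i^{-1}$ as well. Hence the $\mathcal U_i$ commute with each other, with $\mathcal U$, and therefore with $\mathcal B(0)$. Each of them thus preserves
\begin{equation}
E=\det(\mathcal B(0)\xi,\xi)=(h_0-z^{-1})\xi_1^2+(h_0-z)\xi_2^2,\qquad \dot E=2(z-z^{-1})(h-h_0)\xi_1\xi_2 .
\end{equation}
Take $z$ large and positive, and consider the half period in which $h>h_0$, with time measured from its start. The ratio $u=-z\xi_2/\xi_1$ obeys $\dot u=zh-1-(1-h/z)u^2$, so $zh\ge\dot u\ge-u^2-\mathbf 1_{\{zh<1\}}$. The measure of the set $\{zh<1\}$ vanishes as $z\to\infty$. The solution with $u(0)=1$ therefore stays finite and above $(1+t)^{-1}-o(1)>0$. Then $E$ strictly decreases, and this contradiction proves Eq.~(\ref{nondeg}).

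Our main tool is a decomposition of the entropy over windows of momenta, with an error that is bounded uniformly in time. Divide the $N$ momenta into $M$ consecutive windows $I$ with $|I|\le2N/M$, and let $q$ be the first momentum of $I$. Label momenta by $j$, and let $K_I=\mathbf 1_IK\mathbf 1_I$ with $f=l/N$. We claim that
\begin{equation}\label{master}
\Big|S_l(t)-\frac12\sum_I\mathcal E\big(b_q[K_I,e^{-2i\mu t}]\big)\Big|\le CM\ln\Big(2+\frac lM\Big)+C\,\frac{\min(l,t)}M .
\end{equation}

At $s=1/\cosh u$, the function $s\mapsto\eta(s^2)$ has derivative $u/(\ln2\,\sinh u)$. It is therefore convex and Lipschitz on $[0,1]$. Mirsky's inequality for singular values, $\sum_i|s_i(Y)-s_i(Y')|\le\|Y-Y'\|_1$ \cite{Mirsky}, gives $|\mathcal E(Y)-\mathcal E(Y')|\le\|Y-Y'\|_1/\ln2$ for contractions. All the arguments of $\mathcal E$ below are contractions, because $\|K_I-\frac12\|\le\frac12$. It thus suffices to estimate trace norms.

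We first replace $P$ by $\bigoplus_IK_I$. Consider the Hankel matrix $\sin(lu/2)/(Nu)$, where $u=u_1+u_2$ and $u_1,u_2$ run over the positive odd multiples of $\pi/N$ below some $w$. Use
\begin{equation}
\frac{\sin(lu/2)}u=\sin(lu/2)\int_0^le^{-su}ds+\frac12\int_{-l/2}^{l/2}e^{-(l+ix)u}dx .
\end{equation}
Each matrix $e^{-(s+ix)(u_1+u_2)}/N$ has rank one and norm at most $\min(w,1/s)$. The Hankel matrix therefore has trace norm at most $C\ln(2+lw)$.

Up to a diagonal unitary that commutes with $\Gamma$, we have $P_{kk'}=\sin(lu/2)/[N\sin(u/2)]$ with $u=k-k'$. Moreover
\begin{equation}
\frac1{\sin(u/2)}=\frac2u+\frac2{2\pi-u}-\frac2{2\pi+u}+r(u),
\end{equation}
with $r$ smooth on $[-2\pi,2\pi]$. The first term gives $K$, restricted to the $N$ momenta. The next two give Hankel matrices of the above form with $w=2\pi$, since for instance $2\pi-u=(2\pi-k)+k'$. The last has trace norm $O(1)$, by Fourier decomposition of $r$. Now bisect the list of windows repeatedly. At level $n$ there are at most $2^n$ cuts, and the off-diagonal blocks of $K$ at each cut are submatrices of the same Hankel form with $w\le C2^{-n}$. Summing over $2^n<M$ gives $\|P-\bigoplus_IK_I\|_1\le CM\ln(2+l/M)$.

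Next we remove the slowly varying factors in Eq.~(\ref{Gamma}). Conjugation by $e^{ikx}$ rotates the arc that defines $K$. Hence
\begin{equation}\label{arcs}
K-e^{ikx}Ke^{-ikx}=R_+-R_- ,
\end{equation}
where $R_\pm$ project on disjoint arcs, each covering a fraction $\min(l,|x|_N)/N$ of the circle. The trace norm of $\mathbf 1_IR_\pm\mathbf 1_I$ equals its trace. For $g(k)=\int\hat g(x)e^{ikx}dx$ we obtain
\begin{equation}\label{smooth}
\|[K_I,g]\|_1\le\frac4M\int|x\,\hat g(x)|\,dx .
\end{equation}
After a smooth cutoff outside $[0,2\pi]$, this bounds the commutators of $K_I$ with $W$, $a$, $b$ and $\mu$ by $C/M$. Up to an error $C/M$, the matrix $W^\dagger[K_I,\Gamma]W$ is thus off-diagonal, with blocks $b[K_I,e^{-2i\mu t}]$ and minus its adjoint.

Lastly, $\|[K_I,e^{-2i\mu t}]\|_1$ is at most $2\Tr K_I\le4l/M$. By Duhamel's formula it is also at most $2t\|[K_I,\mu]\|_1\le Ct/M$. Since $|b_k-b_q|\le C/M$ on $I$, replacing $b$ by $b_q$ costs $C\min(l,t)/M$ in total. Equation~(\ref{master}) now follows from Eq.~(\ref{S}). Below we shall also use the elementary bound
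\begin{equation}\label{HS}
\|(1-\mathbf 1_I)K\mathbf 1_I\|_2^2=\sum_j\min(|j|,|I|)\,\kappa_j^2\le C\ln(2+f|I|).
\end{equation}

Let us now derive (i). If $1+t>l^2$ there is nothing to prove, since both terms on the left of Eq.~(\ref{QP}) lie in $[0,l]$. Otherwise take $M=\lceil\sqrt{1+t}\,\rceil$. On each window $e^{-2i\mu_kt}=e^{-2it[\mu_q+v_q(k-q)]}g$, where $g$ is a unimodular function of $M(k-q)$ with uniformly bounded derivatives. After a smooth cutoff on the scale of the window, Eq.~(\ref{smooth}) gives $\|[K_I,g]\|_1\le C$, so $g$ may be dropped.

By Eq.~(\ref{arcs}), the remaining commutator has the singular values of $Y=\mathbf 1_I(R_+-R_-)\mathbf 1_I$. Put $\ell_I=\min(l,|2v_qt|_N)|I|/N$. Then $\|Y\|_1\le2\ell_I$, and Eq.~(\ref{HS}) applied to $R_\pm$ gives $\|Y\|_2^2\ge2\ell_I-C\ln(2+l/M)$. The function $\eta(ys^2)-s^2\eta(y)$ is Lipschitz in $s$ and vanishes at $s=0$ and $s=1$, so its modulus is at most $C(s-s^2)$. Summing over the singular values,
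\begin{equation}
\left|\tfrac12\mathcal E(b_qY)-\eta(y_q)\ell_I\right|\le C\ln(2+l/M).
\end{equation}
Finally $\sum_I\eta(y_q)\ell_I$ is a Riemann sum for the main term of Eq.~(\ref{QP}). The integrand has Lipschitz constant at most $Ct$, so the error is at most $Ct/M$. This proves (i).

For (ii) we use windows of a fixed length $L\ge2$, with at most one shorter window. In this part, implicit constants may depend on $L$ and $m$. For $I=\{0,\dots,L-1\}$ let $F_L(y,\varphi)=\mathcal E(\sqrt y\,[K_I,D])/2L$. This is a continuous function of $y$, $f$ and the differences of the phases. Equation~(\ref{master}) becomes
\begin{equation}\label{windows}
\Big|\frac{S_l(t)}N-\frac LN\sum_qF_L\big(y_q,\varphi(q)\big)\Big|\le C\frac{\ln L}L+O(N^{-1}),\qquad \varphi_j(q)=-2t\mu_{q+2\pi j/N}.
\end{equation}
By Taylor's theorem, $\varphi_j(q)$ has the form (\ref{phases}) up to a uniform $o(1)$, with $\theta=\theta_q$ and $\alpha_r(q)=-2t(2\pi/N)^r\mu_q^{(r)}/r!$. The same expansion underlies the hierarchy of revival times of a single wave packet \cite{Robinett}. Here we must show that, as $q$ runs over the windows, $(q,\alpha_1,\dots,\alpha_m)$ becomes uniformly distributed modulo $2\pi$.

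By Weyl's criterion, it is enough to show that $\sum_{q\in J}e^{i\chi}=o(N)$ for each nonzero integer combination $\chi=\sum_{r=1}^mn_r\alpha_r(q)$. We may restrict to closed intervals $J$ that avoid the finitely many zeros of $\mu^{(m+1)}\mu^{(m+2)}$. Let $r$ be the smallest index with $n_r\ne0$. As a function of the window number, $\chi$ has $d$-th derivative equal to a nonzero constant times $tN^{-r-d}[\mu_q^{(r+d)}+O(1/N)]$.

Choose $d=m+1-r$ if $\tau=0$, and $d=m+2-r$ if $\tau>0$. Then $|\chi^{(d)}|\asymp\lambda$ on $J$, where $\lambda\to0$ and $\lambda N$ is bounded away from zero. If $d=1$, then $\lambda N\to\infty$ and $\chi'$ is monotonic. Under these conditions, the Kusmin-Landau and van der Corput estimates \cite{vdC} state that
\begin{equation}
\sum_{q\in J}e^{i\chi}=\begin{cases}O(1/\lambda),&d=1,\\ O\big(N\lambda^{1/(2^d-2)}+N^{1-2^{2-d}}\lambda^{-1/(2^d-2)}\big),&d\ge2.\end{cases}
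\end{equation}
Both bounds are $o(N)$. Every limit point of $S_l/N$ therefore lies within $C\ln L/L$ of $\av{\E F_L(y_k,\varphi)}$, with $\varphi$ drawn from Eq.~(\ref{phases}) at $\theta=\theta_k$.

It remains to let $L\to\infty$. For a polynomial $g$, Eq.~(\ref{HS}) shows that replacing $K_I$ by $K$ in $\Tr\mathbf 1_Ig(|[K_I,D]|^2)$ costs $O(\sqrt{L\ln L})$, uniformly in the phases. Shift invariance and the Weierstrass theorem then give $\E F_L\to\frac12\tr\eta(y|[K,D]|^2)$, uniformly in $y$ and $\theta$. Now $|[K,D]|^2$ is the orthogonal sum of $X$ and $(1-K)D^\dagger KD(1-K)$. By cyclicity the second term has the same moments as $KD(1-K)D^\dagger K$, which is the complex conjugate of $X$. Hence $\E F_L\to\int\eta(yx)\,d\nu(x)$, and Eq.~(\ref{main}) follows.

The infinite-time average can be treated without assuming incommensurate quasi-energies. It exists because $S_l(t)$ is quasi-periodic. In Eq.~(\ref{windows}), approximate $F_L$ uniformly by a trigonometric polynomial in the phase differences. A non-constant term oscillates at a frequency $\Omega(q)=2\sum_jn_j\mu_{q+2\pi j/N}$, with $\sum_jn_j=0$. Let $r\ge1$ be the first power for which $\sum_jn_jj^r\ne0$. Then $N^r\Omega$ converges in $C^1$ to a nonzero multiple of $\mu^{(r)}$.

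On a closed interval free of zeros of $\mu^{(r+1)}$, and for large $N$, the function $\Omega$ is thus small and strictly monotonic. The windows in that interval have distinct frequencies, even modulo $\omega$, so their joint contribution has mean square $O(1/N)$. Finitely many such intervals cover all but an arbitrarily small fraction of the windows. Only the constant term survives, and it is the average over independent phases. Letting $L\to\infty$ as above gives the statement about $s_\infty$.

These arguments also place $s_m$ and $s_\infty$ within $C\ln L/L$ of their respective averages $\av{\E F_L}$. For $L=m+1$ the two averages coincide, because $(\alpha_0,\dots,\alpha_m)\mapsto(\varphi_0,\dots,\varphi_m)$ is a nonsingular integer map and so preserves the uniform measure on the torus. This completes (ii).

We turn to (iii), which has a simple physical origin. The projectors $K$ and $Q=D^\dagger KD$ test whether one or the other member of a pair is inside the block. For linear phases they commute, and pairs can be counted as classical particles. The curvature of $\mu_k$ spoils this at $t\sim N^2$.

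To quantify the effect, write out the traces and average over $\alpha_1$. This gives $\tr KQ=f^2$ and
\begin{equation}
\tr(KQ)^2=\sum_{j,j'}\kappa_j^2\kappa_{j'}^2\,\E\, e^{i(\varphi_0+\varphi_{j+j'}-\varphi_j-\varphi_{j'})}.
\end{equation}
The same formulas hold for independent phases, whose law is unchanged by adding $\alpha_1j$. The expectation equals $e^{2i\theta jj'}$ for $m=1$, and $\delta_{jj',0}$ for $2\le m\le\infty$. Since $\kappa_0=\sum_j\kappa_j^2=f$, we find $\int x\,d\nu=f(1-f)$ in all cases, and
\begin{equation}\label{second}
\int x(1-x)\,d\nu=\begin{cases}2\sum_{j,j'}\kappa_j^2\kappa_{j'}^2\sin^2(\theta jj'),&m=1,\\ f^2(1-f)^2,&2\le m\le\infty.\end{cases}
\end{equation}
Thus $\nu_1$ is supported on $\{0,1\}$, and $s_1=f(1-f)s_G$.

Equation~(\ref{eta}) gives $-\eta''(y)\ge1/(6y\ln2)$ term by term. So $\eta(y)+y\ln y/(6\ln2)$ is concave and vanishes at $y=0$, which implies
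\begin{equation}\label{concave}
\eta(yx)\ge x\,\eta(y)+\frac{y\,x(1-x)}{6\ln2},\qquad 0\le x\le1 .
\end{equation}
With Eqs.~(\ref{nondeg}) and (\ref{second}), this gives the lower bound in Eq.~(\ref{bounds}). It also gives $\Phi_1(\tau)>s_1$ for $\tau>0$, because then $\sin\theta_k\ne0$ for almost all $k$. The upper bound is Jensen's inequality for the probability measure $\nu/f$, whose mean is $1-f$.

The volume law (iv) now follows. Convexity gives $\eta(ys^2)\le s\,\eta(y)$, so each window contributes at most $\eta(y_q)\Tr K_I=\eta(y_q)\,l|I|/N$ to Eq.~(\ref{master}). The choice $M=\lceil\sqrt l\,\rceil$ yields the upper bound.

For the lower bound, recall that translation invariance and strong subadditivity make $S_l$ concave in $l$. Hence $S_l/l\ge S_{l'}/l'$ for $l'=\lfloor\epsilon\min(t,N)\rfloor\geq l$, with $\epsilon$ small and fixed. Along a subsequence, either $t/N$ is bounded or we are in one of the regimes of (ii). In the second case, Eq.~(\ref{concave}) gives $\lim S_{l'}/l'\ge(1-\epsilon)s_G$. In the first case the error in Eq.~(\ref{QP}) is $o(l')$. Moreover $|2v_kt|_N\ge l'$ unless $2v_k$ is within $\epsilon$ of one of boundedly many multiples of $N/t$. Since $v_k$ is analytic and not constant, the measure of these exceptional momenta vanishes uniformly as $\epsilon\to0$. This proves (iv).

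We finally come to (v). To separate $\nu_m$ from $\nu_\infty$ we examine their weight near $x=1$. With $\ket\kappa=K\ket0$, let
\begin{equation}
\rho=\epsilon\,\bra\kappa(\epsilon^2+A^\dagger A)^{-1}\ket\kappa,\qquad \E\rho=\int\frac{\epsilon\,d\nu(x)}{\epsilon^2+1-x}.
\end{equation}
For independent phases we adapt Wegner's single-site averaging \cite{Wegner}. Let $G$ be the $2\times2$ matrix of expectation values in $\ket\kappa$ of the four blocks of $\left(\begin{smallmatrix}-i\epsilon&A\\A^\dagger&-i\epsilon\end{smallmatrix}\right)^{-1}$. Its off-diagonal entries are complex conjugates of each other. Both diagonal entries equal $i\rho$, since $A^{\mathsf T}=A$ and $\ket\kappa$ is real.

Write $A=A_0+e^{i\varphi_0}\ket\kappa\bra\kappa$. The matrix $G_0$ built from $A_0$ has the same structure and does not depend on $\varphi_0$. The resolvent identity gives
\begin{equation}
G^{-1}=G_0^{-1}+\begin{pmatrix}0&e^{i\varphi_0}\\e^{-i\varphi_0}&0\end{pmatrix},\qquad G_0^{-1}=\begin{pmatrix}-i\gamma&\zeta\\\bar\zeta&-i\gamma\end{pmatrix},\quad\gamma>0 .
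\end{equation}
Hence $\rho=\gamma/(\gamma^2+|\zeta+e^{i\varphi_0}|^2)$, and
\begin{equation}
\int_0^{2\pi}\rho\,\frac{d\varphi_0}{2\pi}=\frac\gamma{\sqrt{[\gamma^2+(1-|\zeta|)^2][\gamma^2+(1+|\zeta|)^2]}}\le1 .
\end{equation}
So for $\nu_\infty$ we have $\E\rho\le1$ at every $\epsilon>0$.

For $\nu_m$, fix a sequence $\psi_j$ with $\psi_0=1$ whose Fourier transform is smooth and supported in $[-\pi f/2,\pi f/2]$. Consider the event that $|\alpha_1-\pi|\le\pi/8$ and $|\alpha_r|\le\delta$ for $2\le r\le m$. Its probability is proportional to $\delta^{m-1}$. In $D\psi$, expand $\exp(i\sum_{r\ge2}\alpha_rj^r)$ to order $m-1$ in its exponent. Multiplying $\psi$ by a polynomial does not enlarge its Fourier support, and the factor $e^{i\alpha_1j}$ moves that support outside $[-\pi f,\pi f]$. Thus $K$ annihilates every term except the remainder. As $\psi_j$ decays faster than any power, $\|A\psi\|=O(\delta^m)$.

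The Cauchy-Schwarz inequality gives $\rho\ge\epsilon/(\epsilon^2\|\psi\|^2+\|A\psi\|^2)$. At $\epsilon=\delta^m$ we get $\E\rho\ge\mathrm{const}/\delta$, which diverges as $\delta\to0$. Therefore $\nu_m\ne\nu_\infty$.

To separate the $\nu_m$ from one another, we show that for fixed $n\ge m(m+1)/2$
\begin{equation}\label{vino}
\int(1-x)^nd\nu_m=\tr(A^\dagger A)^n=f^{\,1+m(m+1)/2+o(1)}\qquad(f\to0).
\end{equation}
Taking $n=m_0(m_0+1)/2$ then gives a different exponent for each $m\le m_0$. For the lower bound, restrict to $|\alpha_r|\le\delta f^r$ for $1\le r\le m$, an event of probability proportional to $f^{m(m+1)/2}$. Splitting the sum over $j$ at $|j|=\Lambda/f$ gives $\|(D-e^{i\alpha_0})\kappa\|^2\le f[(m\delta\Lambda^m)^2+C/\Lambda]$. This is at most $f/4$ for suitable $\Lambda$ and $\delta$ independent of $f$. Then $\|A\kappa\|^2\ge f/4$, and Jensen's inequality gives $\bra\kappa(A^\dagger A)^n\ket\kappa\ge4^{-n}f$.

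For the upper bound, let $\tilde K$ be the moving average over $w=\lfloor1/f\rfloor$ sites. Its Fourier multiplier has modulus at least $2/\pi$ on $[-\pi f,\pi f]$. H\"older's inequality therefore gives $\tr|A|^{2n}\le(\pi/2)^{4n}\tr|\tilde KD\tilde K|^{2n}$. The entries of $\tilde K^\dagger\tilde K$ lie in $[0,1/w]$ and vanish beyond distance $w$. After averaging over the $\alpha_r$, the last trace is thus at most $w^{-2n}$ times the number of integer solutions of
\begin{equation}
j_1^r+\dots+j_n^r=j_{n+1}^r+\dots+j_{2n}^r,\qquad r=1,\dots,m,
\end{equation}
with $j_1=0$ and $|j_i|\le2nw$. By translation, each of these yields $w$ distinct solutions in $[1,Z]^{2n}$, where $Z=(4n+1)w$. Vinogradov's mean value theorem \cite{BDG} states that, for $n\ge m(m+1)/2$, there are at most $Z^{2n-m(m+1)/2+o(1)}$ such solutions. This proves Eq.~(\ref{vino}).

It remains to pass from the measures to observables. The proof of (ii) used only that $\eta(s^2)$ is Lipschitz and vanishes at $s=0$. With $y^n$ in place of $\eta(y)$, it shows that $\Tr[4\Pi(1-\Pi)]^n/2N$ tends to $\av{y_k^n}\int x^nd\nu_m$ on the $m$-th plateau, and likewise for the infinite-time average. Since $\av{y_k^n}>0$, the limiting spectrum of $\Pi$ determines all moments of $\nu_m$, and hence $\nu_m$ itself.

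For the entropy, let $h_0\ne1$. The Floquet Hamiltonian $(i/T)\ln U_k(T)$ is jointly analytic in $k$ and small $T$. The Magnus expansion gives it as $h_k(0)-(T\Delta h/\pi)\sin k\,\sigma^y+O(T^2)$, and it is parallel to $h_k(0)$ whenever $\sin k=0$. Now $y_k$ is the squared sine of the angle between these two Bloch vectors, so
\begin{equation}
y_k=T^2\sin^2\!k\;\beta(k,T),\qquad \beta(k,0)=\frac{\Delta h^2}{\pi^2|h_0-e^{ik}|^2}>0,
\end{equation}
with $\beta$ analytic. Choose a complex disc $|T|<T_0$ on which $\beta$ is analytic and nonzero and $|y_k|<1/2$, for all real $k$.

We have $\eta(y)=\eta_1(y)\ln y+\eta_2(y)$, where $\eta_1=(\sqrt{1-y}-1)/(2\ln2)$ and $\eta_2$ are analytic for $|y|<1$. If $\nu_m\ne\nu_{m'}$, with $m'=\infty$ allowed, it follows that
\begin{equation}
s_m-s_{m'}=B_1(T)\ln T^2+B_2(T),\qquad B_1=\av{\int\eta_1(y_kx)\,d(\nu_m-\nu_{m'})},
\end{equation}
with $B_1$ and $B_2$ analytic in the disc. Let $n\ge1$ be the order of the first moment at which the two measures differ. No Taylor coefficient of $\eta_1$ of positive order vanishes, so $B_1$ starts with a nonzero multiple of $T^{2n}$. Since $\ln T$ is not meromorphic at the origin, $s_m-s_{m'}$ cannot vanish identically on $(0,T_0)$. Being analytic there, it has at most countably many zeros. Outside the union of these zeros over all pairs $m,m'$, the sequence $s_m$ converges to $s_\infty$ without ever equalling it, which completes (v).

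In conclusion, the volume law observed in Ref.~\cite{APM} holds for every sinusoidal drive, and the Floquet quasi-particle picture gives the entropy density of a macroscopic block for $t\ll N^2$. At later times the ring passes through infinitely many further stages, in each of which one more derivative of the quasi-energy dephases neighbouring momenta. Results (i)--(iv) rest only on Eqs.~(\ref{Gamma}) and (\ref{nondeg}), so they also hold for a sudden quench to a nonzero transverse field. Some questions remain open. For $m\ge2$ we know $s_m$ as a limit of finite-dimensional integrals with a controlled error, but not in closed form. We have not shown that $s_m$ is monotonic in $m$, and the steps beyond $t\sim N^2$ may be small. It would also be interesting to learn whether a similar sequence occurs in interacting integrable chains.

\begin{thebibliography}{99}
\bibitem{Bloch} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. \textbf{80}, 885 (2008).
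\bibitem{Polk} A. Polkovnikov, K. Sengupta, A. Silva, and M. Vengalattore, Rev. Mod. Phys. \textbf{83}, 863 (2011).
\bibitem{DAlessio} L. D'Alessio and M. Rigol, Phys. Rev. X \textbf{4}, 041048 (2014).
\bibitem{RSS} A. Russomanno, A. Silva, and G. E. Santoro, Phys. Rev. Lett. \textbf{109}, 257201 (2012).
\bibitem{Laz} A. Lazarides, A. Das, and R. Moessner, Phys. Rev. Lett. \textbf{112}, 150401 (2014).
\bibitem{CC} P. Calabrese and J. Cardy, J. Stat. Mech. P04010 (2005).
\bibitem{FC} M. Fagotti and P. Calabrese, Phys. Rev. A \textbf{78}, 010306 (2008).
\bibitem{APM} T. J. G. Apollaro, G. M. Palma, and J. Marino, Phys. Rev. B \textbf{94}, 134304 (2016), arXiv:1603.03579.
\bibitem{related} V. Eisler and I. Peschel, Ann. Phys. (Berlin) \textbf{17}, 410 (2008); A. Sen, S. Nandy, and K. Sengupta, Phys. Rev. B \textbf{94}, 214301 (2016); T. J. G. Apollaro and S. Lorenzo, arXiv:1810.01825.
\bibitem{RSF} A. Russomanno, G. E. Santoro, and R. Fazio, J. Stat. Mech. 073101 (2016), arXiv:1603.03663.
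\bibitem{MAC} R. Modak, V. Alba, and P. Calabrese, arXiv:2004.08706.
\bibitem{YGC} X.-H. Yu, Z. Gong, and J. I. Cirac, arXiv:2209.08871.
\bibitem{LLT} L.-K. Lim, C. Lou, and C. Tian, arXiv:2305.09962.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976), Chap.~II, Theorem 1.10 and Sec.~6.2.
\bibitem{Vidal} G. Vidal, J. I. Latorre, E. Rico, and A. Kitaev, Phys. Rev. Lett. \textbf{90}, 227902 (2003); I. Peschel, J. Phys. A \textbf{36}, L205 (2003).
\bibitem{Mirsky} L. Mirsky, Q. J. Math. \textbf{11}, 50 (1960).
\bibitem{Robinett} R. W. Robinett, Phys. Rep. \textbf{392}, 1 (2004).
\bibitem{vdC} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums} (Cambridge University Press, 1991), Theorem 2.1; E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed. (Oxford University Press, 1986), Theorem 5.13.
\bibitem{Wegner} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981).
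\bibitem{BDG} J. Bourgain, C. Demeter, and L. Guth, Ann. Math. \textbf{184}, 633 (2016); for $m=3$, T. D. Wooley, Adv. Math. \textbf{294}, 532 (2016). The cases $m\le2$ are classical.
\end{thebibliography}

\end{document}
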